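# A short proof of Enomoto's classification of exact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enomoto classified the exact structures on an idempotent complete additive category by Serre subcategories of its functor category. We prove this theorem directly from the axioms of an exact category. One lemma, proved by taking a single pullback, replaces the Gabriel–Quillen embedding, the homotopy invariance of conflations, the horseshoe lemma and the 3×3 lemma. The proof needs only weak idempotent completeness, and uses it at one point.

## 1. The theorem

Let $\mathcal E$ be a skeletally small additive category. Subcategories are full and closed under isomorphisms.

A *kernel–cokernel pair* $(f,g)$ is a sequence $X\xrightarrow{f}Y\xrightarrow{g}Z$ in $\mathcal E$ in which $f$ is a kernel of $g$ and $g$ is a cokernel of $f$. Let $F$ be an isomorphism-closed class of such pairs. Its members are called *conflations*, their first maps *inflations*, and their second maps *deflations*. The reversed pairs form a class $F^{\mathrm{op}}$ in $\mathcal E^{\mathrm{op}}$. The class $F$ is an *exact structure* if both $F$ and $F^{\mathrm{op}}$ satisfy:

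- **(Ex0)** Identity morphisms are deflations.
- **(Ex1)** Composites of deflations are deflations.
- **(Ex2)** The pullback of a deflation along any morphism exists and is a deflation.

Let $\operatorname{Mod}\mathcal E$ be the abelian category of *modules*, that is, additive functors $\mathcal E^{\mathrm{op}}\to\mathrm{Ab}$. We identify $X\in\mathcal E$ with the projective module $\mathcal E(-,X)$. **The symbols $\operatorname{Ker}$, $\operatorname{Im}$ and $\operatorname{Cok}$ always refer to $\operatorname{Mod}\mathcal E$**, where they are computed objectwise. The *defect* of a kernel–cokernel pair $(f,g)$ is the module $\operatorname{Cok}g$.

The quotients of objects of $\mathcal E$ form the category $\operatorname{mod}\mathcal E$ of *finitely generated* modules. A subcategory $\mathcal D\subseteq\operatorname{mod}\mathcal E$ is *Serre* if it contains $0$ and, for all finitely generated modules $L\subseteq M$,
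$$M\in\mathcal D\iff L\in\mathcal D\ \text{ and }\ M/L\in\mathcal D .$$

Let $\mathcal C_2(\mathcal E)$ consist of the modules $M$ that have a resolution
$$0\to X\xrightarrow{f}Y\xrightarrow{g}Z\to M\to0\qquad(X,Y,Z\in\mathcal E)\tag{1}$$
and satisfy $\operatorname{Ext}^i(M,W)=0$ for $i=0,1$ and all $W\in\mathcal E$. Write $M^*=\operatorname{Ext}^2_{\mathcal E}(M,\mathcal E)$ for the $\mathcal E^{\mathrm{op}}$-module $W\mapsto\operatorname{Ext}^2(M,W)$. For $\mathcal D\subseteq\mathcal C_2(\mathcal E)$, let $\mathcal D^*$ be its essential image under $(-)^*$. As in [9], call $\mathcal D$ *bi-Serre* if $\mathcal D$ is Serre in $\operatorname{mod}\mathcal E$ and $\mathcal D^*$ is Serre in $\operatorname{mod}\mathcal E^{\mathrm{op}}$.

Finally, $\mathcal E$ is *weakly idempotent complete* if split epimorphisms have kernels and split monomorphisms have cokernels. Every idempotent complete category has this property.

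**Theorem.** *Let $\mathcal E$ be weakly idempotent complete. The assignments*
$$\begin{aligned}
F&\longmapsto \mathsf D(F)=\{\text{modules isomorphic to the defect of a pair in }F\},\\
\mathcal D&\longmapsto \mathsf F(\mathcal D)=\{\text{kernel–cokernel pairs with defect in }\mathcal D\}
\end{aligned}$$
*are mutually inverse bijections between the exact structures on $\mathcal E$ and the bi-Serre subcategories of $\mathcal C_2(\mathcal E)$.*

For idempotent complete $\mathcal E$ this is Enomoto's main theorem [2, Theorem B = Theorem 2.7], with the same bijections.

## 2. Earlier proofs and what is new

**The original proof.** Enomoto [2, §2] first establishes an auxiliary bijection for classes of pairs closed under homotopy equivalences, sums and summands. This requires showing that $\mathcal C_2(\mathcal E)$ is closed under summands. He then invokes the Gabriel–Quillen embedding and results of [1] to show that exact structures are such classes. Finally he compares the axioms with the Serre conditions, using the horseshoe lemma and the 3×3 lemma for exact categories.

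**The approach through effaceable modules.** A module is *effaceable* if each of its elements is killed by some deflation (see [6, Appendix A]). Enomoto [3, Appendix A], [4] and Ogawa [8] study defects through this notion. In [4] the defects are identified with the coherent effaceable modules, and this is used to classify the substructures of a given exact or extriangulated structure. Together with Rump's maximal exact structure [10], this classifies exact structures by the Serre subcategories of the maximal category of defects (see also [5]). It does not by itself determine which subcategories of $\mathcal C_2(\mathcal E)$ occur.

**Generalizations.** Klapproth [7] proves an $n$-exact analogue, working with the homotopy category of $n$-exact sequences. Ogawa [9] proves a dg analogue using totalizations, weight structures and dg duality.

**What is new.** The contribution is the proof of Proposition 2, which says that $\mathsf D(F)$ is Serre and determines $F$. This is where the original proof needs its heavier tools. Effaceability of $M$ says that the kernel of any map $W\to M$ with $W\in\mathcal E$ *contains* the image of a deflation. Lemma 1 says that for a defect the kernel *equals* such an image. The pullback computation behind this is used in [2] and [4] to treat submodules. Our observation is that the equality also settles the two hard steps.

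| Step | In [2] | In [4] | Here |
|---|---|---|---|
| $\mathsf D(F)$ is closed under extensions | horseshoe lemma and 3×3 lemma for exact categories | defects are the coherent effaceable modules, and both classes are closed under extensions | Lemma 1, twice |
| $\mathsf D(F)$ determines $F$ | homotopy uniqueness of resolutions and Gabriel–Quillen embedding | a pushout, the extension bifunctor and its exact sequence | Lemma 1 and a pushout |

The auxiliary bijection and the results on summands are no longer needed, and no theorem about exact categories is quoted. The converse direction, Proposition 3, follows Enomoto's argument, with its diagram chases reduced to one short exact sequence (compare [7, §2.1]). Beyond Yoneda's lemma and the isomorphism theorems, we use only the five lemma and Schanuel's lemma for modules.

## 3. Unwinding the definitions

The inclusion $\mathcal E\subseteq\operatorname{Mod}\mathcal E$ is full and preserves limits. So a kernel or pullback in $\mathcal E$ is the same thing as a kernel or pullback of modules whose terms all lie in $\mathcal E$. If $g'\colon Y\times_ZW\to W$ is the pullback in $\operatorname{Mod}\mathcal E$ of $g\colon Y\to Z$ along $h\colon W\to Z$, then
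$$\operatorname{Im}g'=h^{-1}(\operatorname{Im}g).\tag{2}$$

Given a resolution (1), the groups $\operatorname{Ext}^i(M,W)$ for $i=0,1,2$ are the cohomology groups of
$$0\to\mathcal E(Z,W)\to\mathcal E(Y,W)\to\mathcal E(X,W)\to0 .$$
Hence
$$\text{in (1), the pair }(f,g)\text{ is a kernel–cokernel pair}\iff M\in\mathcal C_2(\mathcal E).\tag{3}$$
In that case $M^*$ is the defect of the reversed pair. Thus $M^*\in\mathcal C_2(\mathcal E^{\mathrm{op}})$, and reversing again gives $M^{**}\cong M$. In particular, for $\mathcal D\subseteq\mathcal C_2(\mathcal E)$ we have $M\in\mathcal D$ if and only if $M^*\in\mathcal D^*$.

So for every class $F$ of kernel–cokernel pairs and every subcategory $\mathcal D\subseteq\mathcal C_2(\mathcal E)$,
$$\mathsf D(F)\subseteq\mathcal C_2(\mathcal E),\quad
\mathsf D(\mathsf F(\mathcal D))=\mathcal D,\quad
\mathsf D(F)^*=\mathsf D(F^{\mathrm{op}}),\quad
\mathsf F(\mathcal D)^{\mathrm{op}}=\mathsf F(\mathcal D^*).\tag{4}$$

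## 4. From exact structures to Serre subcategories

In this section $\mathcal E$ need not be weakly idempotent complete. Let $F$ be an exact structure and put $\mathcal D=\mathsf D(F)$.

**Lemma 1.** *Let $p\colon W\to M$ be a morphism with $W\in\mathcal E$ and $M\in\mathcal D$. Then $\operatorname{Ker}p=\operatorname{Im}d$ for some deflation $d$ with target $W$.*

*Proof.* Write $M=\operatorname{Cok}g$ for a deflation $g\colon Y\to Z$. As $W$ is projective, $p$ lifts to $h\colon W\to Z$. Then $\operatorname{Ker}p=h^{-1}(\operatorname{Im}g)$. By (Ex2) and (2), we may take for $d$ the pullback of $g$ along $h$. ∎

**Proposition 2.** *The subcategory $\mathcal D$ is Serre in $\operatorname{mod}\mathcal E$, and $\mathsf F(\mathcal D)=F$.*

*Proof.* By (Ex0), $0\in\mathcal D$. Let $L\subseteq M$ be finitely generated modules.

*Submodules.* Suppose $M\in\mathcal D$. Choose $p\colon W\to M$ with $W\in\mathcal E$ and image $L$. Lemma 1 gives $L\cong W/\operatorname{Ker}p=\operatorname{Cok}d\in\mathcal D$.

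*Quotients.* Suppose $M=\operatorname{Cok}g$ for a deflation $g\colon Y\to Z$, and lift the same $p$ to $h\colon W\to Z$. Then $M/L\cong\operatorname{Cok}[g\ \ h]$, and $[g\ \ h]$ is the composite
$$Y\oplus W\xrightarrow{\ g\oplus1\ }Z\oplus W\xrightarrow{\ [1\ \ h]\ }Z .$$
The first map is the pullback of $g$ along the projection $Z\oplus W\to Z$. The second differs from that projection by an automorphism of $Z\oplus W$, so it is a pullback of $W\to0$. The map $W\to0$ is a deflation, being the cokernel of the inflation $1_W$. By (Ex2) and (Ex1), $[g\ \ h]$ is a deflation, so $M/L\in\mathcal D$.

*Extensions.* Suppose $L,M/L\in\mathcal D$. Choose an epimorphism $p\colon Z\to M$ with $Z\in\mathcal E$. Lemma 1, applied to $Z\to M/L$, gives a deflation $d\colon Y\to Z$ with $\operatorname{Im}d=p^{-1}(L)$. Applied to $pd\colon Y\to L$, it gives a deflation $e$ with $\operatorname{Im}e=d^{-1}(\operatorname{Ker}p)$. Since $\operatorname{Ker}p\subseteq\operatorname{Im}d$, we get $\operatorname{Im}(de)=\operatorname{Ker}p$. By (Ex1), $M\cong\operatorname{Cok}(de)\in\mathcal D$.

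*Recovering $F$.* Clearly $F\subseteq\mathsf F(\mathcal D)$. Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ belong to $\mathsf F(\mathcal D)$. Lemma 1, applied to $Z\to\operatorname{Cok}g$, gives a pair $X'\xrightarrow{i}Y'\xrightarrow{d}Z$ in $F$ with $\operatorname{Im}d=\operatorname{Im}g$. As $Y'$ is projective, $d$ factors through $g$. We obtain a commutative diagram of modules with exact rows:
$$\begin{array}{ccccccccc}
0&\to&X'&\xrightarrow{\ i\ }&Y'&\xrightarrow{\ d\ }&\operatorname{Im}d&\to&0\\
&&\downarrow&&\downarrow&&\Vert\\
0&\to&X&\xrightarrow{\ f\ }&Y&\xrightarrow{\ g\ }&\operatorname{Im}g&\to&0.
\end{array}$$
The left square is a pushout of modules: the pushout of $X\leftarrow X'\to Y'$ is an extension of $\operatorname{Im}d$ by $X$, and it maps isomorphically to $Y$ by the five lemma. The square is therefore also a pushout in the full subcategory $\mathcal E$. By (Ex2) for $F^{\mathrm{op}}$, the map $f$ is an inflation of $F$. Its cokernel in $\mathcal E$ is $g$, so $(f,g)\in F$. ∎

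## 5. From Serre subcategories to exact structures

We recall Schanuel's lemma. If $0\to K\to Y\to Z\to M\to0$ and $0\to K'\to Y'\to Z'\to M\to0$ are exact and $Y,Z,Y',Z'$ are projective, then
$$K\oplus Y'\oplus Z\cong K'\oplus Y\oplus Z'.$$
Indeed, the kernels $I,I'$ of the two maps onto $M$ satisfy $I\oplus Z'\cong Z\times_MZ'\cong I'\oplus Z$. Now repeat this argument with the epimorphisms from $Y\oplus Z'$ and $Y'\oplus Z$ onto this module, whose kernels are $K$ and $K'$.

**Proposition 3.** *Let $\mathcal E$ be weakly idempotent complete, and let $\mathcal D\subseteq\mathcal C_2(\mathcal E)$ be Serre in $\operatorname{mod}\mathcal E$. Then $\mathsf F(\mathcal D)$ satisfies (Ex0), (Ex1) and (Ex2).*

*Proof.* We first show that, for every morphism $g\colon Y\to Z$ of $\mathcal E$,
$$g\text{ is a deflation of }\mathsf F(\mathcal D)\iff\operatorname{Cok}g\in\mathcal D.\tag{5}$$
The forward implication holds by definition. If $\operatorname{Cok}g\in\mathcal D$, then $\operatorname{Cok}g$ has some resolution of the form (1). Schanuel's lemma gives $\operatorname{Ker}g\oplus A\cong B$ with $A,B\in\mathcal E$. So $\operatorname{Ker}g$ is the kernel of a split epimorphism $B\to A$, and lies in $\mathcal E$ by weak idempotent completeness. By (3), $\operatorname{Ker}g\to Y\to Z$ is a kernel–cokernel pair. This proves (5).

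Axiom (Ex0) follows because $0\in\mathcal D$. For the other two, note that a morphism $h\colon W\to Z$ of $\mathcal E$ and a submodule $U\subseteq Z$ give an exact sequence of finitely generated modules
$$0\to W/h^{-1}(U)\xrightarrow{\ h\ }Z/U\to Z/(U+\operatorname{Im}h)\to0.\tag{6}$$

*(Ex2).* Let $g\colon Y\to Z$ be a deflation, let $h\colon W\to Z$ be any morphism of $\mathcal E$, and let $g'\colon Y\times_ZW\to W$ be the pullback in $\operatorname{Mod}\mathcal E$. Take $U=\operatorname{Im}g$. By (2), sequence (6) reads
$$0\to\operatorname{Cok}g'\to\operatorname{Cok}g\to\operatorname{Cok}[g\ \ h]\to0 .$$
Both outer terms lie in $\mathcal D$, since the middle one does. By (5), $[g\ \ h]$ is a deflation, so $Y\times_ZW\cong\operatorname{Ker}[g\ \ h]$ lies in $\mathcal E$. Thus the pullback exists in $\mathcal E$, and $g'$ is a deflation by (5).

*(Ex1).* Let $g\colon V\to W$ and $h\colon W\to Z$ be deflations, and let $f$ be the kernel of $h$. Take $U=\operatorname{Im}(hg)$. Then $h^{-1}(U)=\operatorname{Im}g+\operatorname{Im}f$, so (6) reads
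$$0\to\operatorname{Cok}[g\ \ f]\to\operatorname{Cok}(hg)\to\operatorname{Cok}h\to0 .$$
The left term lies in $\mathcal D$ by the preceding paragraph, and the right term by assumption. Hence $\operatorname{Cok}(hg)\in\mathcal D$, and $hg$ is a deflation by (5). ∎

**Proof of the Theorem.** Let $F$ be an exact structure. By (4) and Proposition 2, applied to $F$ and to $F^{\mathrm{op}}$, the subcategory $\mathsf D(F)$ is bi-Serre and $\mathsf F(\mathsf D(F))=F$.

Let $\mathcal D$ be bi-Serre. The class $\mathsf F(\mathcal D)$ is closed under isomorphisms. By (4) and Proposition 3, applied to $\mathcal D$ and to $\mathcal D^*$, it is an exact structure and $\mathsf D(\mathsf F(\mathcal D))=\mathcal D$. ∎
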